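\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical points and the Poisson kernel]{Critical points of random polynomials with roots on the unit circle: a proof by the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke proved that the critical points of the characteristic polynomial of a Haar distributed orthogonal, special orthogonal, unitary, or symplectic matrix equidistribute on the unit circle. He deduced this from a theorem on random polynomials with dependent roots. We give short elementary proofs of both results. When the roots lie on the unit circle, the Poisson kernel is an exact coupling of the roots with the critical points, and Vieta's formula bounds the cost of this coupling. The argument removes one of the three original hypotheses, weakens another, and gives almost sure convergence for the matrix groups.
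\end{abstract}

\maketitle

\section{Introduction}

The zeros of the derivative of a polynomial are called its \emph{critical points}. The basic fact about their position is the following; see \cite[Theorem 6.1]{M}.

\begin{theorem}[Gauss--Lucas] \label{thm:gauss}
Every critical point of a non-constant complex polynomial is a convex combination of its roots.
\end{theorem}

This says little about how the critical points are spread out. For a polynomial $p$ of degree $n \geq 2$ with roots $x_1, \ldots, x_n$ and critical points $\zeta_1, \ldots, \zeta_{n-1}$, listed with multiplicity, one would like to compare the measures
$$ \mu_p := \frac{1}{n} \sum_{k=1}^n \delta_{x_k} \qquad \text{and} \qquad \mu_p' := \frac{1}{n-1} \sum_{j=1}^{n-1} \delta_{\zeta_j}. $$
They can be far apart, as $z^n - 1$ shows. For random polynomials they often have a common limit, in the following sense.

\begin{definition}
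Random probability measures $\mu_n$ on $\mathbb{C}$ \emph{converge to $\mu$ in probability} (or \emph{almost surely}) if $\int f \, d\mu_n \to \int f \, d\mu$ in probability (or almost surely) for each bounded continuous function $f$.
\end{definition}

Suppose that the roots of $p_n$ are $n$ independent samples from a law $\mu$. Pemantle and Rivin \cite{PR} conjectured that $\mu_{p_n}' \to \mu$ in probability, and proved it under an energy condition. Subramanian \cite{S} treated laws on the unit circle, and Kabluchko \cite{K} settled the general case. Almost sure versions are due to Cheung, Ng, Tsai, and Yam \cite{CNTY} on the circle and to Angst, Malicet, and Poly \cite{AMP} in general. For deterministic roots, Totik \cite{T} showed that the two limits agree when the compact support of $\mu$ has connected complement, a condition that excludes the full circle.

O'Rourke \cite{O} obtained the uniform limit on the circle for dependent roots, including the eigenvalues of Haar distributed matrices. This note gives a simpler proof of his results.

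\section{Main Results}

Throughout, $\sigma$ is the uniform probability measure on the unit circle.

\subsection{Random matrices from the compact classical groups}

Let $\Or(n)$, $\SO(n)$, and $\U(n)$ be the groups of orthogonal, special orthogonal, and unitary $n \times n$ matrices. For even $n$, the compact symplectic group is\footnote{The definition in \cite{O} is printed with $M^\ast$ in place of $M^{\mathrm{T}}$. We use the standard group, which is the one covered by the limit theorem for traces applied there.}
$$ \Sp(n) := \{ M \in \U(n) : M J M^{\mathrm{T}} = J \}, \qquad J := \begin{bmatrix} 0 & I_{n/2} \\ -I_{n/2} & 0 \end{bmatrix}. $$
For a matrix $M$ we abbreviate $\mu'_{\det(zI - M)}$ to $\mu_M'$.

\begin{theorem} \label{thm:compact}
Suppose that the law of $M_n$ is Haar measure on $\Or(n)$, $\SO(n)$, $\U(n)$, or $\Sp(n)$. Then $\mu_{M_n}' \to \sigma$ in probability as $n \to \infty$. The convergence is almost sure for every joint distribution of the matrices $M_n$.
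\end{theorem}

The statement about convergence in probability is \cite[Theorem 9]{O}.

\subsection{Random polynomials with roots on the unit circle}

As in \cite{O}, the matrix theorem is a special case of a result in which the roots may depend on one another in any way.

\begin{theorem} \label{thm:main}
Let $x_1^{(n)}, \ldots, x_n^{(n)}$ be random points of the unit circle, and put
$$ p_n(z) := \prod_{k=1}^n \bigl(z - x_k^{(n)}\bigr), \qquad S_{n,m} := \sum_{k=1}^n \bigl(x_k^{(n)}\bigr)^m. $$
Suppose that, in probability as $n \to \infty$,
\begin{enumerate}[(a)]
\item $|S_{n,1}|^{1/n} \to 1$,
\item $S_{n,m}/n \to 0$ for each integer $m \geq 1$.
\end{enumerate}
Then $\mu_{p_n}' \to \sigma$ in probability. If \textup{(a)} and \textup{(b)} hold almost surely, then so does the conclusion.
\end{theorem}

This contains both O'Rourke's general theorem and its alternative formulation \cite[Theorems 11 and 12]{O}. Each of them has three hypotheses. The third is (b). The second is a condition at almost every point of the disk, and we do not need it. The first is
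\begin{equation} \label{eq:old}
	\lim_{\delta \searrow 0} \limsup_{n \to \infty} \Prob( |S_{n,1}| \leq \delta ) = 0.
\end{equation}
It gives $\Prob(|S_{n,1}| \leq (1-\eps)^n) \to 0$ for every $0 < \eps < 1$. Since $|S_{n,1}| \leq n$, it implies (a).

The conjugate pairs $e^{\pm i \theta_1}, \ldots, e^{\pm i \theta_n}$ of \cite[Corollary 13]{O}, with independent uniform angles, are also covered. There $S_{2n,m} = 2 \sum_k \cos m\theta_k$, so the law of large numbers gives (b) and the central limit theorem gives \eqref{eq:old}. The example $z^n - 1$ shows that (a) cannot be omitted.

\subsection{Discussion}

The proof in \cite{O} treats the moduli and the arguments of the critical points separately. For the moduli it follows \cite{K}, using logarithmic potentials, the Poisson--Jensen formula, and a tightness lemma of Tao and Vu. For the arguments it follows \cite{S}, expanding the powers of a companion matrix. The matrix case then uses the quantitative central limit theorem of D\"obler and Stolz \cite{DoS} for about $\log^2 n$ traces at once.

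Here the first two steps are replaced by one observation: for distinct roots on the unit circle, the non-negative matrix
\begin{equation} \label{eq:P}
	P_{jk} := \frac{1 - |\zeta_j|^2}{|x_k - \zeta_j|^2}
\end{equation}
has constant row sums and constant column sums. It therefore transports $\mu_p'$ to $\mu_p$, and in the quadratic cost of the transport its denominators cancel. What is then needed about Haar matrices follows directly from invariance, so no limit theorem for traces is used either.

Several ingredients have precedents. Up to normalization, the rows of \eqref{eq:P} are the weights in the usual proof of Theorem \ref{thm:gauss}. The row sums give a root within $\sqrt{1 - |\zeta_j|^2}$ of each $\zeta_j$, a bound found in \cite{SS,GN}. We compute the column sums by evaluating $p''/p'$ at a root, a device familiar from work on Sendov's conjecture for roots on the circle \cite{GRR,Ru}.

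Malamud \cite{Mal} and Pereira \cite{Per} proved, using compressions of normal matrices, that for any polynomial there is a coupling in which each critical point is the conditional mean of the roots. The associated variance decomposition is discussed in \cite{SL}. Their theorem would also give \eqref{eq:cost} below, but on the circle the explicit formula \eqref{eq:P} makes it unnecessary. Transport bounds for independent roots were obtained in \cite{OW}.

Finally, it is a standard idea that a constant coefficient which is not too small forces zeros towards the circle. Hughes and Nikeghbali \cite{HN} use it, together with the Erd\H{o}s--Tur\'an inequality for the arguments. The coupling lets us do without that inequality and without bounds on the other coefficients. We are not aware of an earlier use of \eqref{eq:P} to prove equidistribution of critical points.

\subsection{Organization}

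Section \ref{sec:compact} reduces Theorem \ref{thm:compact} to Theorem \ref{thm:main}. Section \ref{sec:main} reduces Theorem \ref{thm:main} to a deterministic inequality, Lemma \ref{lemma:key}, which is proved in Section \ref{sec:key}. The last two sections can be read first.

\subsection{Notation}

The closed unit disk is $\overline{\mathbb{D}}$. The letter $C$ stands for an absolute constant and $C_m$ for a constant depending only on $m$; both may change from line to line. Limits in $n$ may be taken along any infinite set of degrees, such as the even ones.

\section{Proof of Theorem \ref{thm:compact}} \label{sec:compact}

For the eigenvalues of $M_n$ we have $S_{n,m} = \tr M_n^m$, so two crude estimates on traces will suffice.

\begin{lemma} \label{lemma:traces}
Let $n \geq 4$, and let $M$ be Haar distributed on one of the four groups. Then, for every $m \geq 1$,
$$ \E |\tr M^m|^2 \leq C_m \qquad \text{and} \qquad \E |\tr M|^{-1/4} \leq C n^{1/8}. $$
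\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
For $\eps > 0$, Lemma \ref{lemma:traces} and Markov's inequality give
$$ \Prob( |S_{n,m}| > \eps n ) \leq C_m (\eps n)^{-2}, \qquad \Prob( |S_{n,1}| \leq n^{-5} ) \leq C n^{-9/8}. $$
Both bounds are summable, and $|S_{n,1}| \leq n$. By the Borel--Cantelli lemma, (a) and (b) hold almost surely, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
For fixed $m$, the trace $\tr M_n^m$ has a non-degenerate Gaussian limit, a fact going back to Diaconis and Shahshahani \cite{DS}. This gives \eqref{eq:old} and (b) immediately. A reader who grants it, and wants only convergence in probability, can skip the rest of this section. The proof below uses only symmetry arguments of a standard kind; compare \cite[Chapter 2]{Me}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lemma:traces}]
Put $h := \lfloor n/2 \rfloor$. For $j \neq k$, let $R_{jk}(t)$ be the real rotation through the angle $t$ in the coordinates $j$ and $k$. It always belongs to $\SO(n) \subset \Or(n) \subset \U(n)$. If $n$ is even and $j \equiv k \pmod h$, it commutes with $J$ and so belongs to $\Sp(n)$. Whenever it belongs to the group, $R_{jk}(t) M$ has the same law as $M$.

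Each group acts transitively on the unit sphere of $\mathbb{R}^n$ or $\mathbb{C}^n$. Hence each column of $M$ has the law of $g/\|g\|$, where $g$ is a standard real or complex Gaussian vector. This direction is independent of $\|g\|$, and Jensen's inequality gives $\E \|g\|^s \geq n^{s/2}$ for $s = 2m$ and for $s = -1/4$. Thus
\begin{equation} \label{eq:entries}
\begin{aligned}
	\E |M_{jk}|^{2m} &= \E |g_1|^{2m} / \E \|g\|^{2m} \leq C_m n^{-m}, \\
	\E |\Re M_{11}|^{-1/4} &= \E |\Re g_1|^{-1/4} / \E \|g\|^{-1/4} \leq C n^{1/8}.
\end{aligned}
\end{equation}

\emph{The first estimate.} Expand
$$ |\tr M^m|^2 = \sum M_{j_1 j_2} \cdots M_{j_m j_1} \, \overline{M_{k_1 k_2} \cdots M_{k_m k_1}}, $$
and divide $\{1, \ldots, n\}$ into residue classes modulo $h$. Each class has two or three elements. Suppose that some class contains exactly one of the $2m$ indices $j_1, \ldots, j_m, k_1, \ldots, k_m$, counted with multiplicity. Call that index $j$, and let $k$ be another element of its class. Multiplication by $R_{jk}(\pi)$ negates rows $j$ and $k$, so it negates the term, which therefore has mean zero.

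In every other term the indices lie in at most $m$ classes. There are at most $h^m (3m)^{2m}$ such terms, and each contributes at most $C_m n^{-m}$ by H\"older's inequality and \eqref{eq:entries}.

\emph{The second estimate.} For real $a, b, c$ we have
\begin{equation} \label{eq:trig}
	\frac{1}{2\pi} \int_0^{2\pi} |a \cos t + b \sin t + c|^{-1/4} \, dt \leq C |a|^{-1/4}.
\end{equation}
Indeed, if $a \neq 0$, factoring a quadratic in $e^{it}$ gives $w_1, w_2 \in \mathbb{C}$ with
$$ |a \cos t + b \sin t + c| = \tfrac12 |a - ib| \, |e^{it} - w_1| \, |e^{it} - w_2|. $$
Since $|e^{it} - w| \geq |\sin(t - \arg w)|$ and $|\sin t|^{-1/2}$ is integrable, \eqref{eq:trig} follows from the Cauchy--Schwarz inequality.

Let $X$ be the entrywise real part of $M$, and let $l := h + 1 \geq 3$. The trace of $R_{1l}(t) X$ has the form $(X_{11} + X_{ll}) \cos t + b \sin t + c$, and its law does not depend on $t$. Averaging over $t$ and using \eqref{eq:trig}, we get
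$$ \E |\tr M|^{-1/4} \leq \E |\tr X|^{-1/4} \leq C \, \E |X_{11} + X_{ll}|^{-1/4}. $$
On $\Sp(n)$, the relation $MJ = J \overline{M}$ gives $X_{ll} = X_{11}$. On the other three groups, multiplication by $R_{12}(t)$ turns $X_{11} + X_{ll}$ into $X_{11} \cos t - X_{21} \sin t + X_{ll}$, and we average once more. In all cases the right-hand side is at most $C \, \E |X_{11}|^{-1/4}$, and \eqref{eq:entries} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

The distance between $\mu_p$ and $\mu_p'$ is controlled by the centroid of the roots alone.

\begin{lemma} \label{lemma:key}
Let $p(z) = \prod_{k=1}^n (z - x_k)$, where $n \geq 2$ and $|x_1| = \cdots = |x_n| = 1$. If $f : \overline{\mathbb{D}} \to \mathbb{C}$ is Lipschitz with constant $L$, then
$$ \left| \int f \, d\mu_p' - \int f \, d\mu_p \right|^2 \leq L^2 \left( 1 - \left| \frac{x_1 + \cdots + x_n}{n} \right|^{2/(n-1)} \right). $$
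\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The same argument serves for both modes of convergence. By Theorem \ref{thm:gauss}, all the measures are supported on $\overline{\mathbb{D}}$, where every continuous function is a uniform limit of polynomials in $z$ and $\bar z$. So it is enough to test against $f(z) = z^a \bar z^b$ with integers $a, b \geq 0$. On the circle $f(z) = z^{a-b}$, so (b) and its complex conjugate give $\int f \, d\mu_{p_n} \to \int f \, d\sigma$. By (a) we have $|S_{n,1}/n|^{2/(n-1)} \to 1$, so Lemma \ref{lemma:key} shows that $\int f \, d\mu_{p_n}'$ has the same limit.
\end{proof}

\section{Proof of Lemma \ref{lemma:key}} \label{sec:key}

The critical points $\zeta_1, \ldots, \zeta_{n-1}$ lie in $\overline{\mathbb{D}}$ and, as a multiset, depend continuously on the roots. Both sides of the inequality are thus continuous in $x_1, \ldots, x_n$, and we may assume that these points are distinct. Then $\zeta_j \neq x_k$ for all $j$ and $k$. Since $|x_k| = 1$,
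$$ 0 \leq P_{jk} = \frac{1 - |\zeta_j|^2}{|x_k - \zeta_j|^2} = 1 - 2 \Re \frac{\zeta_j}{\zeta_j - x_k} = 2 \Re \frac{x_k}{x_k - \zeta_j} - 1. $$

\emph{Row sums.} We have $\sum_k (\zeta_j - x_k)^{-1} = p'(\zeta_j)/p(\zeta_j) = 0$, so $\sum_k P_{jk} = n$.

\emph{Column sums.} Writing $p(z) = (z - x_k) q(z)$, we have $p'(x_k) = q(x_k)$ and $p''(x_k) = 2 q'(x_k)$. Hence
$$ \sum_{j=1}^{n-1} \frac{x_k}{x_k - \zeta_j} = \frac{x_k \, p''(x_k)}{p'(x_k)} = \sum_{l \neq k} \frac{2 x_k}{x_k - x_l}. $$
Each term on the right has real part $1$, because $|x_k| = |x_l|$. Therefore $\sum_j P_{jk} = 2(n-1) - (n-1) = n - 1$.

\emph{The cost.} The numbers $w_{jk} := P_{jk}/(n(n-1))$ are thus probability weights with $\sum_k w_{jk} = 1/(n-1)$ and $\sum_j w_{jk} = 1/n$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:cost}
\begin{aligned}
	\left| \int f \, d\mu_p' - \int f \, d\mu_p \right|^2 &= \Bigl| \sum_{j,k} w_{jk} \bigl( f(\zeta_j) - f(x_k) \bigr) \Bigr|^2 \\
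	&\leq L^2 \sum_{j,k} w_{jk} |\zeta_j - x_k|^2 = L^2 \Bigl( 1 - \frac{1}{n-1} \sum_{j=1}^{n-1} |\zeta_j|^2 \Bigr).
\end{aligned}
\end{equation}
Finally, Vieta's formula and the relations $|p(0)| = 1$ and $1/x_k = \bar x_k$ give
$$ n \prod_{j=1}^{n-1} |\zeta_j| = |p'(0)| = |p(0)| \, \Bigl| \sum_{k=1}^n \frac{1}{x_k} \Bigr| = |x_1 + \cdots + x_n|. $$
By the inequality of arithmetic and geometric means, the average of the $|\zeta_j|^2$ in \eqref{eq:cost} is at least $|(x_1 + \cdots + x_n)/n|^{2/(n-1)}$. This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AMP} J. Angst, D. Malicet, G. Poly, \emph{Almost sure behavior of the critical points of random polynomials}, arXiv:2301.06973.

\bibitem{CNTY} P.-L. Cheung, T. W. Ng, J. Tsai, S. C. P. Yam, \emph{Higher order, polar and Sz.-Nagy's generalized derivatives of random polynomials with independent and identically distributed zeros on the unit circle}, arXiv:1409.7162.

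\bibitem{DS} P. Diaconis, M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

\bibitem{DoS} C. D\"obler, M. Stolz, \emph{Stein's method and the multivariate CLT for traces of powers on the classical compact groups}, Electron. J. Probab. 16 (2011), 2375--2405.

\bibitem{GRR} A. W. Goodman, Q. I. Rahman, J. S. Ratti, \emph{On the zeros of a polynomial and its derivative}, Proc. Amer. Math. Soc. 21 (1969), 273--274.

\bibitem{GN} D. Grozev, N. Nikolov, \emph{A note on the converse Sendov problem}, arXiv:2608.30284.

\bibitem{HN} C. P. Hughes, A. Nikeghbali, \emph{The zeros of random polynomials cluster uniformly near the unit circle}, Compos. Math. 144 (2008), 734--746.

\bibitem{K} Z. Kabluchko, \emph{Critical points of random polynomials with independent identically distributed roots}, Proc. Amer. Math. Soc. 143 (2015), 695--702.

\bibitem{Mal} S. M. Malamud, \emph{Inverse spectral problem for normal matrices and the Gauss--Lucas theorem}, Trans. Amer. Math. Soc. 357 (2005), 4043--4064.

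\bibitem{M} M. Marden, \emph{Geometry of Polynomials}, 2nd ed., Amer. Math. Soc., Providence, RI, 1966.

\bibitem{Me} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge Univ. Press, 2019.

\bibitem{O} S. O'Rourke, \emph{Critical points of random polynomials and characteristic polynomials of random matrices}, arXiv:1412.4703.

\bibitem{OW} S. O'Rourke, N. Williams, \emph{On the local pairing behavior of critical points and roots of random polynomials}, arXiv:1810.06781.

\bibitem{PR} R. Pemantle, I. Rivin, \emph{The distribution of zeros of the derivative of a random polynomial}, arXiv:1109.5975.

\bibitem{Per} R. Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. 285 (2003), 336--348.

\bibitem{Ru} Z. Rubinstein, \emph{On a problem of Ilyeff}, Pacific J. Math. 26 (1968), 159--161.

\bibitem{SS} G. M. Sofi, W. M. Shah, \emph{Distribution of zeros and critical points of a polynomial, and Sendov's conjecture}, J. Contemp. Math. Anal. 58 (2023), 384--388.

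\bibitem{S} S. D. Subramanian, \emph{On the distribution of critical points of a polynomial}, Electron. Commun. Probab. 17 (2012), no. 37, 1--9.

\bibitem{T} V. Totik, \emph{Distribution of critical points of polynomials}, Trans. Amer. Math. Soc. 372 (2019), 2407--2428.

\bibitem{SL} \emph{The statistical laws of polynomial differentiation: H\"older duality and a sharp quadratic inequality beyond Sendov's conjecture}, preprint, arXiv:2612.49545.

\end{thebibliography}

\end{document}
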